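# Subquadratic Approximate Counting with Degree-Independent Exponents via Mixed Difference Estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard reductions from counting to sampling approximate the partition function of a sparse $n$-vertex spin system in about $n^2/\varepsilon^2$ time. Anand *et al.* (2025) and Chen *et al.* (2026) beat this bound in parts of the uniqueness regime. At constant distance from the threshold, however, their saving in the exponent vanishes as the maximum degree $\Delta$ grows. We remove the dependence on the degree. For every $\delta>0$ there is $c>0$ such that, on every graph, the hardcore partition function at activity $\lambda\le(1-\delta)\lambda_c(\Delta)$ can be approximated in time $O(|E|+n(n/\varepsilon^2)^{1-c})$. We prove a similar result for the Ising model. In Shearer's disk we obtain an absolute exponent: the time is $O(n^{1.9}/\varepsilon^{1.8})$ for every fixed degree and every fixed complex activity, up to the hardness threshold on the negative axis.

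Our approach resembles the difference estimator method of Woodruff and Zhou. We telescope the sample size at each step of a branching walk separately. The resulting mixed differences only match the error of ordinary sampling, but their product structure lets us evaluate them by fast matrix multiplication, in less time than it takes to list the samples.

## 1 Introduction

Estimating a partition function is a basic task in combinatorics, statistical physics and inference. The standard example is the hardcore model, whose partition function $Z_G(\lambda)=\sum_I\lambda^{|I|}$ sums over the independent sets of a graph $G=([n],E)$. On graphs of maximum degree $\Delta$, it can be approximated in polynomial time when
$$\lambda<\lambda_c(\Delta)=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^\Delta}\approx\frac e\Delta$$
[Wei06], and approximation is NP-hard when $\lambda>\lambda_c(\Delta)$ [SS14]. We study the exponent of the running time on the tractable side.

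**The quadratic barrier.** The logarithm of $Z_G$ is a sum of $n$ local terms. Estimating this sum to additive error $\varepsilon$ by independent sampling takes about $n^2/\varepsilon^2$ samples [JVV86]. Annealing has the same total cost on bounded-degree graphs [SVV09].

Anand, Feng, Freifeld, Guo and Wang [AFFGW25] gave a subquadratic algorithm for $\lambda=o(\Delta^{-3/2})$. The closest work to ours is by Chen, Chen, Liu and Zhang [CCLZ26]. They reach $\lambda<1/(\Delta-1)$ for constant $\Delta$ and ask whether one can reach $\lambda_c$. They also show that a constant-time perfect marginal sampler for $\lambda\le(1-4\delta)\lambda_c$ would give time $\tilde O(n^{2-x})$, where
$$x=\frac{\log(1/(1-\delta))}{\log(\Delta/(1-\delta))}.$$

Even this conditional saving is of order $1/\log\Delta$. These methods treat a neighborhood of radius $r$ exactly, which costs $\Delta^r$ and gains only $2^{O(r)}$ over sampling. Miao and Yin [MY26] ask whether annealing can be beaten with no restriction on the degree. They do so for matchings, with a running time that is still quadratic in $n$. This leaves the following question:

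> *Is there a subquadratic counting algorithm throughout the uniqueness regime whose exponent does not depend on the degree?*

**Negative and complex activities.** On graphs of maximum degree $\Delta$, the polynomial $Z_G$ has no zeros in Shearer's disk $|\lambda|<\lambda^*(\Delta)=(\Delta-1)^{\Delta-1}/\Delta^\Delta$ [She85, SS05]. Deterministic approximation schemes are known in this disk [PR17, HSV18], and the problem is NP-hard for $\lambda<-\lambda^*(\Delta)$ [GGS17]. The exponents of these schemes diverge both with the degree and at the boundary of the disk.

> *Can a single exponent below two serve for all degrees, all the way to a computational threshold?*

### 1.1 Our Contributions

We answer both questions affirmatively. Our main tool estimates *tree sums*. A tree sum is the probability that a branching walk satisfies a collection of pairwise constraints, summed over all starting positions.

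**Framework 1.1.** *A tree sum with $M$ positions, $T$ nodes and local complexity $K$ can be estimated to additive error $\varepsilon$ in time $2^{O(T)}K^{O(1)}M(M/\varepsilon^2)^{0.89}$. (Informal, see Theorem 2.4.)*

Independent sampling has exponent $1$ in place of $0.89$. In the results below, $G$ is simple with maximum degree at most $\Delta\ge3$, $\varepsilon\in(0,1/2]$, and
$$N=n/\varepsilon^2 .$$
To *approximate $Z$* means to output $\log Z$ within additive error $\varepsilon$, with probability at least $3/4$.

**Theorem 1.2 (Hardcore model).** *For every $\delta\in(0,1)$ there is $c>0$ such that, for all $\Delta$ and all $0<\lambda\le(1-\delta)\lambda_c(\Delta)$, one can approximate $Z_G(\lambda)$ in expected time $O_\delta(|E|+nN^{1-c})$.*

**Theorem 1.3 (Ising model).** *For all $\delta,\gamma\in(0,1)$ there is $c>0$ such that, for all $\Delta$ and all real $\beta,h$ with $(\Delta-1)|\tanh\beta|\le1-\delta$, one can approximate*
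$$Z=\sum_{x\in\{\pm1\}^n}\exp\Big(\beta\sum_{uv\in E}x_ux_v+h\sum_vx_v\Big)$$
*in expected time $O_{\delta,\gamma}(\Delta nN^\gamma+nN^{1-c})$.*

At zero field, Theorem 1.3 covers the whole uniqueness regime.

**Theorem 1.4 (Shearer's disk).** *For every $\Delta$ and every complex $\lambda$ with $|\lambda|<\lambda^*(\Delta)$, one can approximate $Z_G(\lambda)$ in time $O_{\Delta,\lambda}(nN^{0.9})$.*

| Problem | Previous work | Our result |
|---|---|---|
| Hardcore | $n^{2-c(\Delta,\lambda)}$ for $\lambda<\frac1{\Delta-1}$ [CCLZ26] | $\lvert E\rvert+n^{2-c(\delta)}$ for $\lambda\le(1-\delta)\lambda_c$ |
| Ising | $n^{2-c(\Delta,\beta)}$ for $\lvert e^{2\beta}-1\rvert\le\frac1{2\Delta}$ [CCLZ26] | $\Delta n^{1+\gamma}+n^{2-c(\delta,\gamma)}$ for $\lvert\tanh\beta\rvert\le\frac{1-\delta}{\Delta-1}$ |
| Shearer's disk | $n^{O_{\Delta,\lambda}(1)}$, deterministic [PR17, HSV18] | $n^{1.9}$, randomized |

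*Figure 1: Running times for constant $\varepsilon$.*

Our constant $c(\delta)$ is very small and tends to zero with $\delta$. We do not obtain an absolute exponent up to $\lambda_c$. For recent work on deterministic counting beyond bounded degree, see [YZ26].

### 1.2 Overview of Our Techniques

**Mixed differences.** Woodruff and Zhou [WZ21] write a streaming statistic as a telescoping sum over geometric levels. They estimate each difference directly and let its size determine the resources spent on it. We use a similar telescoping sum simultaneously at every step of a walk.

Replace the average over step $t$ by an average over $2^{\ell_t}$ samples, and take the difference between consecutive levels for every $t$. This mixed difference has variance about $2^{-\sum_t\ell_t}$ per starting position. Hence we may discard it once $\sum_t\ell_t$ exceeds roughly $\log_2N$. Tensorized telescoping is the basis of Smolyak's sparse grids [Smo63] and of multi-index Monte Carlo [HNT16], which extends multilevel Monte Carlo [Gil08]. Averages over products of samples are studied in [KCJ22].

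**Evaluating a grid without listing it.** Each remaining difference involves up to about $N$ walks per position, so nothing has been saved yet. We cut each walk into three parts. Since the constraints are pairwise, summing over walks with two given cut positions amounts to counting triangles. Matrix multiplication speeds this up, as in [NP85, Wil05].

This helps only when many walks share their cut positions. We therefore split into heavy and light cases, in the spirit of [AYZ97]. In the light case the middle part spreads out, so the first and last parts rarely interact. We compute the sum as if they never did, and sample only the difference. The work is shared among all starting positions, whereas the algorithms of [AFFGW25, CCLZ26] estimate each marginal separately.

**From partition functions to tree sums.** We give an unbiased estimator for Weitz's recursion [Wei06] that reads a random tree of walks. The size of this tree has an exponential tail with a rate independent of $\Delta$. The estimator forms a coarse value and recurses only to correct it, choosing higher-order corrections at random as in [RG15]. It rests on a mean-square contraction of the recursion, of the kind used in [SSSY17, CCLZ26].

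Trees of size at most a small multiple of $\log N$ go to our framework. Larger trees contribute little variance, so we sample them directly. In Shearer's disk we instead cut the trees of the power series into a constant number of pieces, which gives the absolute exponent.

### 1.3 Preliminaries

We charge unit cost for arithmetic, elementary functions and random choices. An estimate has *error* $\varepsilon$ if its root mean square distance from its target is at most $\varepsilon$. Errors add by Minkowski's inequality. By Chebyshev's inequality, it suffices to estimate $\log Z$ with error $\varepsilon/2$. We write $[\cdot]$ for an indicator and put $d=\Delta-1$. We use that $b\times b$ matrices can be multiplied in time $O(b^{2.4})$ [CW90].

**Walks.** Each vertex has ports $0,\dots,d$. Its edges occupy the first ports, and the remaining ports are *stubs*. A *dart* is a pair $(v,i)$ of a vertex and a port, and darts are ordered lexicographically. Let $\iota$ exchange the two darts of every edge and fix the stubs. The *move* $a\in\{0,\dots,d\}$ is the permutation
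$$\pi_a(v,i)=\iota(v,\ i+a\bmod\Delta).$$
We call $i+a\bmod\Delta$ the *exit port*. A *step* is a dart together with a move.

A *walk from $v_0$* starts at $(v_0,0)$. Its first move lies in $\{0,\dots,d\}$ and its later moves lie in $\{1,\dots,d\}$. We write $v_0,\dots,v_k$ for the vertices it visits and $wa$ for the extension of a walk $w$ by the move $a$. The empty walk from $v$ is denoted $v$.

**Fact 1.5 (Polynomial approximation).** *There are absolute constants $A\ge1$ and $r,\rho\in(0,1)$ with the following property. Let $g$ be analytic and bounded by $20$ within distance $1/2$ of a real interval $I$ of length $8$. Let $p_j$ interpolate $g$ at the $j+1$ Chebyshev points of $I$. Then $p_j\to g$ and $p_j'\to g'$ on $I$, and for all $x\in I$, $i\ge0$ and $j\ge2$,*
$$\frac{|p_j^{(i)}(x)|}{i!}\le Ar^{-i},\qquad \frac{|(p_j-p_{j-1})^{(i)}(x)|}{i!}\le A\rho^jr^{-i}.$$

Indeed, $p_j$ converges geometrically on $I$ [Tre13, Theorem 8.2]. Bernstein's bound on the growth of polynomials extends this to a fixed complex neighborhood of $I$, where Cauchy's estimate applies.

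## 2 Framework for Tree Sums

**Definition 2.1 (Tree sum).** An *$(M,T,K)$-tree sum*, where $K\ge2$, consists of the following.

1. A tree with $T$ nodes and root $o$. We write $s\prec t$ if $s$ is a proper ancestor of $t$.
2. A nonempty set $\Omega_t$ of at most $K$ labels for every node $t$.
3. A permutation $\pi_{t',a}$ of $\{1,\dots,M\}$ for every node $t$, child $t'$ of $t$, and $a\in\Omega_t$. A *configuration* $y$ gives each node a state $y_t=(x_t,a_t)$, consisting of a position and a label, such that $x_{t'}=\pi_{t',a_t}(x_t)$.
4. Factors $\phi_t,\phi_{st}$ with values in $\{0,1\}$ and integer cutoffs $\tau_t$, which define
$$F(y)=\prod_t\phi_t(y_t)\,[x_o\le\tau_t(y_t)]\prod_{s\prec t}\phi_{st}(y_s,y_t).$$

The pair factors must be *sparse*: for fixed $y_s$ and $a_t$, at most $K$ positions $x_t$ give $\phi_{st}=0$. All these functions can be evaluated in time $O(K)$. The *value* of the tree sum is $\sum_yF(y)/\prod_t|\Omega_t|$.

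Because the transitions are permutations, a configuration is determined by its labels and any one of its positions.

### 2.1 Algorithm

Let $L=\lceil\log_2K\rceil$. For every node $t$, position $x$ and level $0\le\ell<L$, draw a list of $2^\ell$ uniform labels from $\Omega_t$, all independently. The list at level $L$ is $\Omega_t$ itself. Let $\nu_{t,\ell}(x,a)$ be the fraction of the list equal to $a$, and put $\nu_{t,-1}=0$.

For a vector $\ell\in\{0,\dots,L\}^T$, write $|\ell|=\sum_t\ell_t$. Define the *grid sum* and the *mixed difference*
$$V_\ell=\sum_yF(y)\prod_t\nu_{t,\ell_t}(y_t),\qquad D_\ell=\sum_yF(y)\prod_t(\nu_{t,\ell_t}-\nu_{t,\ell_t-1})(y_t).$$

> **Algorithm 1: Estimating a tree sum with budget $P\ge 2$**
> 1. Draw the lists.
> 2. For every $\ell$ with $2^{|\ell|}\le P$, estimate $V_\ell$ by Lemma 2.3.
> 3. For every such $\ell$, expand $D_\ell$ as a signed sum of at most $2^T$ grid sums and substitute their estimates.
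> 4. Return the sum of the estimated mixed differences.

**Interpretation of Algorithm 1.** For every outcome of the lists, $\sum_\ell D_\ell$ telescopes to $V_{(L,\dots,L)}$, which is the value of the tree sum. Thus there are two sources of error: the discarded differences and the estimates in Step 2.

### 2.2 Analysis

We first show that the discarded differences are small.

**Lemma 2.2 (Second moment of mixed differences).** *If $\ell\ne0$, then $\|D_\ell\|_2\le4^T\sqrt{M2^{-|\ell|}}$.*

*Proof.* If $\ell_t\ge1$, put $\zeta_t=\nu_{t,\ell_t}-\nu_{t,\ell_t-1}$. If $\ell_t=0$, write $\nu_{t,0}=1/|\Omega_t|+\zeta_t$. In both cases $\zeta_t$ has mean zero. Lists at different positions or levels are independent, so for every real function $f$,
$$\mathbb E\Big(\sum_{x,a}f(x,a)\zeta_t(x,a)\Big)^2\le\frac{3\cdot2^{-\ell_t}}{|\Omega_t|}\sum_{x,a}f(x,a)^2.\tag{1}$$

Expanding the factors with $\ell_t=0$ writes $D_\ell$ as a sum of at most $2^T$ terms $\sum_{y_U}f_U(y_U)\prod_{t\in U}\zeta_t(y_t)$. Here $U$ contains the support of $\ell$, and
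$$f_U(y_U)=\sum_{y\text{ extending }y_U}F(y)\prod_{t\notin U}|\Omega_t|^{-1}.$$
Since $U$ is nonempty, each choice of labels outside $U$ gives at most one extension. Hence $0\le f_U\le1$, and so $\sum f_U^2\le\sum f_U\le M\prod_{t\in U}|\Omega_t|$.

The vectors $\zeta_t$ are independent. The second moment matrix of their tensor product is therefore the tensor product of their second moment matrices, whose norms are bounded by (1). Each term thus has second moment at most $3^T2^{-|\ell|}M$. The claim follows because $2\sqrt3\le4$. ∎

The next lemma is where time is saved.

**Lemma 2.3 (Fast evaluation of grid sums).** *If $2^{|\ell|}\le P$, then in time $\mathrm{poly}(T,K,\log P)\cdot MP^{8/9}$ one can compute $\widehat V_\ell$ with $\mathbb E(\widehat V_\ell-V_\ell)^2\le M/P$. The expectation includes the choice of the lists.*

*Proof.* We suppress $\mathrm{poly}(T,K,\log P)$ factors in running times. Let $n_t\le K$ be the length of the lists used at $t$, so that $\prod_tn_t\le P$. A *run* consists of a root position and an index $j_t\le n_t$ for every node. It determines a configuration from the top down, where $a_t$ is entry $j_t$ of the list at $(t,x_t)$. Then $V_\ell$ is $M$ times the average of $F$ over all runs.

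Let $Q$ be the largest product of the $n_t$ along a root-to-leaf path. Given the states of a node and its ancestors, the sum over its descendants factors over its children. Recursion from the root therefore computes $V_\ell$ exactly in time $MQ$. So assume that $Q>\max(P^{8/9},K^6)$.

*Three parts.* Take a path attaining $Q$. Cut off its shortest prefix with product at least $Q^{1/3}$, and then do so again. This gives three nonempty segments with products $n_A,n_B\le KQ^{1/3}$ and $n_C\le Q^{1/3}$. Assign each node off the path to the segment containing its lowest ancestor on the path. Call the resulting node sets $A,B,C$, from top to bottom.

Fix the indices of the nodes off the path. There are at most $P/Q$ choices. Let $u$ and $w$ denote the positions of the top nodes of $B$ and $C$.

- Let $\mathcal A_u$ be the set of partial runs on $A$ that lead to $u$. Then $\sum_u|\mathcal A_u|=Mn_A$.
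- Let $\mathcal B_u$ be the set of $n_B$ partial runs on $B$ that start at $u$.
- Let $\mathcal C_w$ be the set of $n_C$ partial runs on $C$ that start at $w$.

For a run $(r_A,r_B,r_C)$, grouping the factors gives
$$F=F_1(r_A,r_B)\,F_2(r_B,r_C)\,[x_o\le\tau(r_C)]\,\Phi(r_A,r_C).$$
Here $\tau(r_C)$ is the smallest cutoff in $C$, and $\Phi$ is the product of the pair factors between $A$ and $C$.

Put $H=P^{1/9}$. Call $(u,w)$ *heavy* if at least $n_B/H$ members of $\mathcal B_u$ lead to $w$, and *light* otherwise. This does not depend on the indices off the path, and it can be tabulated by sorting each $\mathcal B_u$. We split the sum over runs into three terms.

*Heavy runs.* Let $b=\lceil Q^{1/3}/H\rceil\le2Q^{1/3}/H$. Each $u$ belongs to at most $H$ heavy pairs. So the heavy members of $\mathcal B_u$ can be divided into at most $(K+1)H$ blocks of size at most $b$, each with a common $w$. Divide each $\mathcal C_w$ into at most $2H$ blocks of size at most $b$. Divide the sets $\mathcal A_u$ likewise, into at most $M(KH+1)$ blocks in total.

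The sum of $F$ over a compatible triple of blocks is the trace of a product of three $b\times b$ matrices. Over all choices of the indices off the path, computing these traces takes time
$$\frac PQ\cdot MH^3b^{2.4}=O\big(MPH^{3/5}Q^{-1/5}\big)=O\big(MP^{1+1/15-8/45}\big)=O(MP^{8/9}).$$

*Light runs, with $\Phi$ replaced by $1$.* For each light $r_B$ from $u$ to $w$, sort $\mathcal C_w$ by cutoff and form the partial sums of $F_2(r_B,\cdot)$. The contribution of each $r_A\in\mathcal A_u$ then takes one binary search. The total time is $(P/Q)MQ^{2/3}\le MP^{8/9}$.

*The difference.* It remains to subtract the contribution of the light runs with $\Phi=0$. Draw the lists and a uniformly random run. The labels on $C$ are independent and uniform, whatever the lists and indices on $A\cup B$. Condition on these labels, on the lists of $A\cup B$, and on $r_A$.

Each position in $C$ is now the image of $w$ under a fixed permutation. By sparsity, at most $T^2K$ values of $w$ give $\Phi=0$. Each light value of $w$ has probability less than $1/H$. Hence the expected fraction of runs that are light and have $\Phi=0$ is at most $T^2K/H$.

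We estimate their contribution from $R=\lceil T^2KMP^{8/9}\rceil$ uniformly random runs. The mean squared error is at most $M^2T^2K/(HR)\le M/P$. ∎

**Theorem 2.4 (Framework for tree sums).** *There is an absolute constant $C_0$ such that, for $0<\varepsilon\le1$, the value of an $(M,T,K)$-tree sum can be estimated with error $\varepsilon$ in time $C_0^TK^{C_0}M(M/\varepsilon^2)^{0.89}$.*

*Proof.* Put $\xi=10^{-4}$ and $C_1=(1-2^{-\xi})^{-1}$, so that $\sum_\ell2^{-\xi|\ell|}\le C_1^T$. In particular, Algorithm 1 retains at most $C_1^TP^\xi$ vectors $\ell$. By Lemma 2.3, they contribute error at most $(2C_1)^TP^\xi\sqrt{M/P}$. By Lemma 2.2, the discarded vectors contribute at most
$$4^T\sqrt M\sum_{2^{|\ell|}>P}2^{-|\ell|/2}\le(4C_1)^TP^\xi\sqrt{M/P}.$$
The total error is thus at most $\varepsilon$ when $P^{1-2\xi}=4(4C_1)^{2T}M/\varepsilon^2$. The time, including $O(TMK)$ to draw the lists, is $2^{O(T)}K^{O(1)}MP^{8/9+2\xi}$. Finally, $(8/9+2\xi)/(1-2\xi)<0.89$. ∎

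## 3 Framework for Contracting Recursions

In this section we reduce recursions on walks to tree sums. All constants may depend on $\delta$, but not on $G$ or $\Delta$.

**Definition 3.1 (Test).** A *test* assigns a bit to every nonempty walk. On a walk with $k$ steps, this bit is the product of:

1. a bit determined by step $k$;
2. optionally, one of the comparisons $[v_k>v_0]$ and $[v_k\ge v_0]$;
3. for each $j<k$, a bit determined by steps $j$ and $k$, which is $1$ unless $v_k$ equals or neighbors $v_{j-1}$.

Each of these bits can be computed in time $O(\log\Delta)$.

**Definition 3.2 (Contracting recursion).** Fix at most three tests, and call a nonempty walk *live* if it passes all of them. Assume that a live walk ends at a vertex it has not visited before. Let $I\ni0$ be an interval of length $8$. Let $g:I\to I$ and $g_0:I\to\mathbb R$ be analytic and bounded by $20$ within distance $1/2$ of $I$.

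Write $S(w)$ for the mean of $s(wa)$ over all moves $a$ allowed after $w$. For a live walk, set $s(w)=g(S(w))$. For any other nonempty walk, $s(w)\in I$ is a known function of the test outcomes. For an empty walk, set $s(v)=g_0(S(v))$.

The recursion is *$\delta$-contracting* if there is a function $W:I\to[\delta/80,9]$ such that, for all $s_1,\dots,s_d\in I$ with mean $S$,
$$g'(S)^2\cdot\frac1d\sum_aW(s_a)\le\alpha\,W(g(S)),\qquad\text{where }\alpha=1-\delta/10.\tag{2}$$

At most $n$ successive extensions of a walk can be live, so the recursion is well founded. Our goal is to estimate $\sum_vs(v)$.

### 3.1 Algorithm

We first need a coarse estimate of constant cost.

**Lemma 3.3 (Coarse estimates).** *For every $\eta>0$ there is a recursive procedure $\mathrm{Coarse}$ with values in $I$ such that $\|\mathrm{Coarse}(w)-s(w)\|_2\le\eta$ for every nonempty $w$. Its tree of calls is fixed and depends only on $\delta$ and $\eta$.*

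*Proof.* Let $\mathrm{Coarse}_0=0$. The call $\mathrm{Coarse}_\ell(w)$ averages $\mathrm{Coarse}_{\ell-1}(wa)$ over $m_0$ independent uniform moves. It returns $g$ of this average if $w$ is live, and the known value $s(w)$ otherwise.

Let $s_\ell(w)$ be the result of using exact means instead, and put $e_\ell=\sup_w\|\mathrm{Coarse}_\ell(w)-s_\ell(w)\|_2$. Cauchy's estimate gives $|g'|\le40$ on $I$, so $e_\ell\le40(e_{\ell-1}+8/\sqrt{m_0})$. Thus $e_\ell\to0$ as $m_0\to\infty$, for each fixed $\ell$.

To compare $s_\ell(w)$ with $s(w)$, multiply the true values at depth $\ell$ below $w$ by $t\in[0,1]$ and differentiate the recursion in $t$. At depth $\ell$ we have $\dot s^2/W(s)\le64\cdot80/\delta$. By Jensen's inequality and (2), the maximum of $\dot s^2/W(s)$ shrinks by a factor $\alpha$ at each level. Hence $|s_\ell(w)-s(w)|=O(\alpha^{\ell/2})$. Choose $\ell$ and then $m_0$ large enough. ∎

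We fix a small $\eta$ later. Put $m=\lceil64/\eta^2\rceil$, and let $\mathrm{Mean}_j(w)$ be the average of $\mathrm{Coarse}(wa)$ over $jm$ independent uniform moves. Its bias as an estimate of $S(w)$ is at most $\eta$. By Hoeffding's inequality, its centered $L^{2i}$ norm is at most $8\sqrt{i/(jm)}$. Therefore
$$\|\mathrm{Mean}_j(w)-S(w)\|_{2i}\le2\eta\qquad\text{for }1\le i\le j.\tag{3}$$

In the notation of Fact 1.5, choose $J\ge2$ with $\rho^J\le\eta$. Put $f_J=p_J$, and $f_j=p_j-p_{j-1}$ for $j>J$, so that $g=\sum_{j\ge J}f_j$. At an empty walk we use $g_0$ in place of $g$.

Let $\theta=\delta/20$. For every pair with $j\ge J$ and $0\le i\le j$, other than $(J,0)$ and $(J,1)$, put
$$q_{j,i}=\tfrac14\theta(1-\rho)\,2^{-i}\rho^{j-J}.$$
Both $\sum q_{j,i}$ and $\sum i\,q_{j,i}$ are at most $\theta/2$.

> **Algorithm 2: The estimator $\mathrm{Est}(w)$**
>
> To draw $U$, choose one uniform move $a$ and set $U=\mathrm{Mean}_1(w)+\mathrm{Est}(wa)-\mathrm{Coarse}(wa)$.
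>
> To draw $Y_{j,i}$, draw $X=\mathrm{Mean}_j(w)$ and independent copies $U_1,\dots,U_i$ of $U$, and set
> $$Y_{j,i}=\frac{f_j^{(i)}(X)}{i!}\prod_{l=1}^i(U_l-X).$$
>
> Form the sum of three independent terms:
> 1. $Y_{J,0}$.
> 2. $Y_{J,1}/(1-\theta)$ with probability $1-\theta$, and $0$ otherwise.
> 3. $Y_{j,i}/q_{j,i}$ for one pair chosen with probability $q_{j,i}$, and $0$ with the remaining probability.
>
> Return this sum if $w$ is live or empty. Otherwise discard it and return $s(w)$.

**Interpretation of Algorithm 2.** The variable $U$ is a coarse value of $S(w)$ plus an unbiased estimate of the remaining difference. The terms $Y_{j,i}$ estimate the Taylor expansion of $f_j$ about a coarse value. The *shape* $\sigma$ of an execution records the choices in Steps 2 and 3 of all recursive calls. Its *size* $|\sigma|$ is the total number of calls to $\mathrm{Est}$ and $\mathrm{Coarse}$. The distribution of the shape does not depend on the graph or on the moves.

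### 3.2 Analysis

**Lemma 3.4 (Exponential tail of the size).** *$\mathbb Ee^{\kappa|\sigma|}\to1$ as $\kappa\downarrow0$.*

*Proof.* Drawing $Y_{j,i}$ makes $i$ direct calls to $\mathrm{Est}$. Apart from those calls and their descendants, it makes between $j$ and $O_\eta(j)$ calls to $\mathrm{Coarse}$. For one call to $\mathrm{Est}$, let $X_1$ count its direct calls to $\mathrm{Est}$, and let $X_2$ count the call itself and these calls to $\mathrm{Coarse}$.

Both variables have exponential tails, and $\mathbb EX_1\le1-\theta/2$. So there is $\zeta>1$ with $\mathbb E\zeta^{X_1}<\zeta$ and, taking $\zeta$ close to $1$, a $\kappa>0$ with $\mathbb E[\zeta^{X_1}e^{\kappa X_2}]\le\zeta$. Induction on the recursion depth and monotone convergence give $\mathbb Ee^{\kappa|\sigma|}\le\zeta$. Dominated convergence finishes the proof. ∎

We next bound the variance jointly with the size.

**Lemma 3.5 (Expectation and weighted variance).** *For suitable constants $\eta,\kappa>0$ and every vertex $v$, we have $\mathbb E\,\mathrm{Est}(v)=s(v)$ and $\mathbb E[\mathrm{Est}(v)^2e^{\kappa|\sigma|}]=O(1)$.*

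*Proof.* For a quantity $X$ produced by a procedure, write $\|X\|_*^2=\mathbb E[X^2e^{\kappa\cdot\mathrm{size}}]$, where the size is that of the procedure. In this proof the constants in $O(\cdot)$ do not depend on $\eta$, and $o(1)$ refers to $\kappa\downarrow0$ with $\eta$ fixed.

We show by induction along the recursion that for every nonempty $w$,
$$\mathbb E\,\mathrm{Est}(w)=s(w),\qquad\|\mathrm{Est}(w)-s(w)\|_*^2\le\eta\,W(s(w)).\tag{4}$$
This is immediate if $w$ is not live. Suppose $w$ is live, and put $S=S(w)$ and $b^2=\frac\eta d\sum_aW(s(wa))\le9\eta$.

By induction, $\mathbb EU=S$. For any fixed $x$,
$$U-x=(\mathrm{Mean}_1(w)-S)+(\mathrm{Est}(wa)-s(wa))+(s(wa)-\mathrm{Coarse}(wa))+(S-x).$$
The size of the call $\mathrm{Est}(wa)$ is independent of the other three summands. So (3), (4) and Lemmas 3.3 and 3.4 give
$$\|U-x\|_*\le(1+o(1))(b+3\eta+|x-S|).\tag{5}$$
Condition on $X$, apply (5) to each $U_l$, and then use (3). Since $b+5\eta\le8\sqrt\eta$, we obtain
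$$\|Y_{j,i}\|_*\le(1+o(1))^jA_j\,(8\sqrt\eta/r)^i,\tag{6}$$
where $A_J=A$, and $A_j=A\rho^j$ for $j>J$. We now bound the three terms of Algorithm 2, for $\eta$ and then $\kappa$ small enough.

*First term.* Fact 1.5 gives $|f_J(X)-g(S)|=O(\eta+|X-S|)$. Hence $\|Y_{J,0}-g(S)\|_*=O(\eta)$.

*Second term.* Fact 1.5 also gives $|f_J'(X)|=O(1)$ and $|f_J'(X)-g'(S)|=O(\eta+|X-S|)$. By (3) and (5), the second term has norm at most
$$(1+o(1))\frac{|g'(S)|\,b}{\sqrt{1-\theta}}+O(\eta).$$

*Third term.* Its squared norm is $\sum\|Y_{j,i}\|_*^2/q_{j,i}$. By (6), this is bounded by geometric series. The pairs with $j=J$ and $i\ge2$ contribute $O(\eta^2)$. The pairs with $j>J$ contribute $O(\rho^{2J})=O(\eta^2)$.

The three terms are independent. By Lemma 3.4, charging each of them for the sizes of the other two costs a factor $1+o(1)$. Using (2),
$$\|\mathrm{Est}(w)-s(w)\|_*\le(1+o(1))\Big(\sqrt{\tfrac{\alpha}{1-\theta}}\sqrt{\eta\,W(s(w))}+O(\eta)\Big).$$
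Since $\alpha<1-\theta$ and $W\ge\delta/80$, the second part of (4) holds once $\eta$ and then $\kappa$ are small enough.

The same bounds show that $\sum\mathbb E|Y_{j,i}|$ converges. Taylor's formula gives $\sum_i\mathbb EY_{j,i}=f_j(S)$, so $\mathbb E\,\mathrm{Est}(w)=\sum_jf_j(S)=s(w)$. This proves (4).

At an empty walk the same computation applies to $g_0$, with the bound $|g_0'|\le40$ in place of (2). ∎

We can now separate the small shapes, which are tree sums, from a remainder of low variance.

**Lemma 3.6 (Decomposition).** *There is a constant $C$ such that, for every integer $k\ge0$,*
$$\sum_vs(v)=\sum_jc_j\,\mathrm{val}_j+\mathrm{rem}.$$
*Here the $\mathrm{val}_j$ are the values of at most $C^k$ tree sums with $M=n\Delta$, $T\le k$ and $K=2\Delta^2$, and $\sum_j|c_j|\le C^k$. These tree sums and coefficients can be listed in time $O(C^k)$. The remainder has an unbiased estimator with second moment $O(n^2e^{-\kappa k})$ and expected time $O(\log\Delta)$.*

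*Proof.* Let $\mathrm{rem}$ be the mean of $n\,\mathrm{Est}(v)\,[|\sigma|>k]$ for a uniform vertex $v$. Lemma 3.5 bounds the second moment of this estimator. An execution takes time $\mathrm{poly}(|\sigma|)\log\Delta$, so Lemma 3.4 bounds the expected time.

Every pair $(j,i)$ used in a shape accounts for at least $j\ge i$ calls to $\mathrm{Coarse}$. So a shape of size at most $k$ is described by $O(k)$ bits. Also, the coefficient of $\prod_l(U_l-X)$, divided by its selection probability, has absolute value $2^{O(j)}$. Induction on the shape therefore gives $|\mathrm{Est}|\le2^{O(|\sigma|)}$, whatever the test outcomes.

Fix a shape of size at most $k$. Its walks form a tree with a root and one node for each random move, and this tree has at most $k$ nodes. The output is a function of at most $3k$ test outcomes. Expand it as a multilinear polynomial in these bits. The coefficients have total absolute value $2^{O(k)}$ and can be computed in time $2^{O(k)}$. We multiply them by the probability of the shape.

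It remains to see that the expectation of a monomial, summed over $v$, is a tree sum. The positions are the darts. The root has a single label and passes its position to its children, and its factor requires port $0$. At every other node, the label is a move $a$, and the children receive the position $\pi_a(x_t)$. The three parts of Definition 3.1 give $\phi_t$, $\tau_t$ and $\phi_{st}$. A pair factor vanishes only if $\pi_{a_t}(x_t)$ lies at one of $\Delta+1$ vertices determined by $y_s$. It is therefore sparse with $K=2\Delta^2$. ∎

**Theorem 3.7 (Framework for contracting recursions).** *There is an absolute constant $\gamma_0>0$, and for each $\delta$ a constant $c>0$, such that the following holds. If $\Delta\le N^{\gamma_0}$, then for every $\delta$-contracting recursion, $\sum_vs(v)$ can be estimated with error $\varepsilon/2$ in expected time $O(nN^{1-c})$.*

*Proof.* Apply Lemma 3.6 with $k=\lfloor\gamma_1\log N\rfloor$. Estimate each tree sum with error $\varepsilon/(4C^k)$ by Theorem 2.4. This takes total time $2^{O(k)}\Delta^{2C_0+2}nN^{0.89}$, which is $O(nN^{0.9})$ for a small absolute constant $\gamma_0$ and a small $\gamma_1=\gamma_1(\delta)$.

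Estimate the remainder with error $\varepsilon/4$ by averaging $O(1+nN^{1-\kappa\gamma_1})$ samples. The logarithmic cost per sample is absorbed by taking $c<\min(0.1,\kappa\gamma_1)$. ∎

## 4 Counting in the Hardcore Model

To apply the framework, we need a contracting recursion whose sum gives $\log Z$. We use Weitz's recursion [Wei06]. For a vertex $v$ of a graph $H$, let $R(H,v)=Z_H/Z_{H-v}-1$. If $u_1,u_2,\dots$ are the neighbors of $v$ in $H$, in port order, then deleting them one at a time gives
$$R(H,v)=\lambda\prod_i\frac1{1+R(H-v-u_1-\dots-u_{i-1},\,u_i)}.\tag{7}$$

There is a single test. A walk with $k$ steps passes it if:

- its last step does not use a stub;
- $v_k>v_0$;
- for every $j<k$, the vertex $v_k$ is neither $v_{j-1}$ nor a neighbor of $v_{j-1}$ through a port smaller than the exit port of step $j$.

We number the ports by sorting the adjacency lists, which takes time $O(n+|E|)$. Each bit can then be found by binary search. Walks that fail the test get value $0$. Put $I=[0,8]$ and
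$$g(S)=d\log(1+\lambda e^{-S}),\qquad g_0(S)=g(\Delta S/d).$$

For a walk whose proper nonempty prefixes are live, the test says that its last vertex has not yet been deleted in (7). Hence $s(v)=d\log(1+R(G[\{v,\dots,n\}],v))$. Telescoping gives
$$\sum_vs(v)=d\log Z_G(\lambda).$$

**Lemma 4.1 (Contraction).** *If $\lambda\le(1-\delta)\lambda_c(\Delta)$, then this recursion is $\delta$-contracting.*

*Proof.* We have $\lambda\le4$ and $d\lambda\le(d/(d-1))^{d+1}\le8$, so $g(I)\subseteq I$. When $\operatorname{Re}\zeta\ge0$, we have $|\log(1+\zeta)|\le|\zeta|$. As $\Delta/d\le3/2$, both $g$ and $g_0$ are analytic and bounded by $8e^{3/4}<20$ within distance $1/2$ of $I$.

Let $x(s)=d(1-e^{-s/d})\in[0,8]$ and $W(s)=x(s)+\delta/80$. Given $s_1,\dots,s_d$ with mean $S$, let $p$ be the mean of $x(s_a)/d$, and let $R=\lambda e^{-S}$. Then
$$|g'(S)|=x(g(S))=\frac{dR}{1+R},\qquad R\le\lambda(1-p)^d,$$
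where the inequality follows from AM–GM.

On $[0,1]$, the function $(1-p)^d(d^2p-1)$ is largest at $p=1/d$, where it equals $1/\lambda_c$. Thus $R(d^2p-1)\le1-\delta$, and
$$|g'(S)|\cdot dp\le1-\frac\delta{1+R}\le1-\frac\delta5.$$
It follows that
$$g'(S)^2\Big(dp+\frac\delta{80}\Big)\le|g'(S)|\Big(1-\frac\delta5+\frac{8\delta}{80}\Big)\le\alpha\,W(g(S)),$$
which is (2). ∎

*Proof of Theorem 1.2.* It suffices to estimate $\sum_vs(v)$ with error $d\varepsilon/2$. If $\Delta\le N^{\gamma_0}$, use Theorem 3.7. Otherwise use Lemma 3.6 with $k=0$, where the remainder is the entire sum. Then $O(1+nN/d^2)$ samples suffice, and this is $O(nN^{1-2\gamma_0})$. ∎

## 5 Counting in the Ising Model

By symmetry assume $h\ge0$, and put $\vartheta=\tanh\beta$. Applying the chain rule to the all-plus configuration gives
$$\log Z=\beta|E|+hn-\sum_v\log\Pr[x_v=1\mid x_u=1\text{ for all }u<v].$$

We use Weitz's theorem for two-spin systems [Wei06]. Fix any order of the edges at each vertex. Then the conditional marginal of $v$ equals the marginal of the root in the tree of self-avoiding walks from $v$, with the following boundary condition. A walk that reaches a conditioned vertex stops and takes its spin. A walk that closes a cycle stops and takes spin $+1$ if the closing edge precedes the edge that began the cycle, and spin $-1$ otherwise.

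We encode this with three tests. The first fails if the last step uses a stub. Say that a walk *returns to step $j<k$* if its last step is not a stub and $v_k=v_{j-1}$. The second test fails if $v_k<v_0$, or if the walk returns to some step through a port smaller than that step's exit port. The third fails if it returns to some step through any other port.

A walk that is not live gets value $0$, $d\beta$ or $-d\beta$, according to the first test it fails. Put $I=[-4,4]$ and
$$g(S)=d\operatorname{artanh}(\vartheta\tanh(h+S)),\qquad g_0(S)=\log\big(1+e^{-2(h+\Delta S/d)}\big).$$
This is the Ising recursion on a tree, with messages scaled by $d$. So $\sum_vs(v)=\log Z-\beta|E|-hn$.

**Lemma 5.1 (Contraction).** *If $d|\vartheta|\le1-\delta$, then this recursion is $\delta$-contracting.*

*Proof.* We have $|\tanh\zeta|\le1$ for $|\operatorname{Im}\zeta|\le\pi/4$. Hence, within distance $1/2$ of $I$, the function $g$ is analytic and $|g|\le d|\beta|\le2\operatorname{artanh}(1/2)<2$. In the same region, the exponential in $g_0$ has positive real part and modulus at most $e^{13.5}$, so $|g_0|<20$. On the real line $|g'|\le d|\vartheta|\le1-\delta$, so (2) holds with $W=1$. ∎

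Unlike in the hardcore model, a large degree does not relax the accuracy we need. It does make returns rare, which gives another difference of low variance.

*Proof of Theorem 1.3.* Let $\gamma'=\min(\gamma_0,\gamma/2)$. If $\Delta\le N^{\gamma'}$, use Theorem 3.7. Otherwise put every vertex independently into one of $b=\lceil N^{\gamma'}\rceil$ uniformly random buckets. Renumber the vertices in order of their buckets, keeping the ports fixed.

Apply Lemma 3.6 with $k=\lfloor\gamma_1\log N\rfloor$. Simplify each tree sum by dropping its pair factors and replacing each comparison of vertices by the same comparison of their buckets.

The simplified sum can be computed exactly. Fix the bucket of the root and process the nodes from the leaves upward. For each node and dart, store the expected product of the factors in the node's subtree. An average over moves is a sum over the ports of one vertex with at most one port omitted, so each node takes time $O(\Delta n)$. The total is $O(kb\Delta n)$.

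Now choose a uniform starting vertex and uniform moves. The original and simplified products can differ in only two ways. A walk may return to an earlier step, which has probability at most $k^2/d$ because $G$ is simple. Or it may reach another vertex in the root's bucket, which has probability at most $k/b$ over the choice of buckets. Thus $O(1+C^{2k}k^2nN^{1-\gamma'})$ samples estimate the difference between the two sums with error $\varepsilon/(4C^k)$.

For small enough $\gamma_1$, all tree sums together take time $O(\Delta nN^{2\gamma'}+nN^{1-\gamma'/2})$. We estimate the remainder as in Theorem 3.7. ∎

## 6 Counting in Shearer's Disk

In this section $\Delta$ and $\lambda$ are fixed. We first write $\log Z$ as an absolutely convergent sum over trees. This is a form of the classical cluster expansion; see [SS05]. Call a walk *valid* if it is empty or passes the test of Section 4 with the condition $v_k>v_0$ removed.

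An *expansion tree* is a finite nonempty rooted tree whose nodes represent sequences of moves. The root represents the empty sequence. A node representing $w$ has a *repeat slot*, in which a child represents $w$ again. It also has one slot for each allowed move $a$, in which a child represents $wa$. Each slot holds at most one child. For an expansion tree $\mathcal T$, let $n_{\mathcal T}$ be the number of starting vertices from which all its walks are valid.

**Lemma 6.1 (Tree expansion).** *There are at most $(\lambda^*)^{-s}$ expansion trees with $s$ nodes. For $|\lambda|<\lambda^*$,*
$$\log Z_G(\lambda)=-\sum_{\mathcal T}\frac{(-\lambda)^{|\mathcal T|}}{|\mathcal T|}\,n_{\mathcal T}.$$

*Proof.* Give each node weight $\mu$ and allow the empty tree. The generating functions of trees at a nonempty walk and at an empty walk satisfy $f=1+\mu f^\Delta$ and $f_0=1+\mu f_0f^\Delta$, respectively. At $\mu=\lambda^*$ we have $\mu(\Delta/d)^\Delta=1/d$. Induction on the depth then gives $f\le\Delta/d$ and $f_0\le2$, which proves the count.

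Next work with formal power series in $\lambda$. Unroll (7) starting from $(G,v)$, and let $q(w)=1/(1+R)$ at the walk $w$, with $q(w)=1$ at an invalid walk. Then
$$q(w)=1-\lambda\,[w\text{ is valid}]\;q(w)\prod_aq(wa).$$
Iterating gives $\sum_v(1-q(v))=-\sum_{\mathcal T}(-\lambda)^{|\mathcal T|}n_{\mathcal T}$. Since $q(v)=Z_{G-v}/Z_G$, the left side equals $\lambda\frac{\mathrm d}{\mathrm d\lambda}\log Z_G$. Integrating gives the formal identity, and the count shows that the series converges in the disk. ∎

These trees have too many nodes to be passed directly to Theorem 2.4. We therefore let a single label describe an entire piece of a tree.

*Proof of Theorem 1.4.* By Lemma 6.1, the trees with more than $k=O(\log N)$ nodes contribute at most $\varepsilon/4$ in absolute value. Let $b=\lceil\gamma\log N\rceil$ for a small constant $\gamma>0$.

*Pieces.* Process a tree with at most $k$ nodes from the leaves upward. Cut a non-root node from its parent if its remaining subtree has at least $b$ nodes. This gives $T\le k/b+1=O(1)$ pieces, each with at most $(\Delta+1)b$ nodes. By induction from the leaves, a given set of cuts arises in this way exactly when:

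- every piece other than the root's has at least $b$ nodes;
- within each piece, the subtree of every node other than the top has fewer than $b$ nodes.

Both conditions concern one piece at a time.

The *skeleton* of a tree records the tree of its pieces, with children ordered lexicographically by their slots of attachment. It also records the size of each piece and whether its top node represents the empty walk. There are $\mathrm{polylog}(N)$ skeletons.

Fix a skeleton that occurs. For each of its nodes $t$, let $\Omega_t$ consist of the pieces of the recorded size and type that satisfy the two conditions, each together with an increasing list of vacant slots. The list has one slot of the correct type for each child of $t$. The trees with this skeleton are then in bijection with $\prod_t\Omega_t$. Each slot of a piece is filled, listed or unused, so $|\Omega_t|\le3^{(\Delta+1)^2b}$, and $\Omega_t$ can be enumerated in time $2^{O(b)}$.

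*Each skeleton gives a tree sum.* Let $x_t$ be the final dart of the walk at the top of piece $t$. Given the label $a_t$, every dart in the piece, and the position of every child piece, is obtained from $x_t$ by a composition of moves. Such a composition is a permutation.

Let $\phi_t$ check the validity conditions internal to piece $t$, including the conditions on stubs. At the root it also requires that $x_o$ have port $0$. For $s\prec t$, the state $y_s$ determines the steps that lead through piece $s$ toward piece $t$. Let $\phi_{st}$ check that no walk in piece $t$ ends at a vertex forbidden by one of those steps. If the last step of a walk is among them, this adds no condition, since a step that is not a stub never forbids its own endpoint.

Those steps forbid $O(b)$ vertices, and piece $t$ has $O(b)$ nodes. So for fixed $y_s$ and $a_t$, only $O(b^2)$ positions give $\phi_{st}=0$. With all cutoffs equal to $M=n\Delta$, we obtain a tree sum with $T=O(1)$ and $K=2^{O(b)}$.

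*Putting it together.* A skeleton whose trees have $s$ nodes contributes the value of its tree sum times
$$-\frac{(-\lambda)^s}s\prod_t|\Omega_t|.$$
By Lemma 6.1, this coefficient has absolute value at most $1$. It therefore suffices to estimate each value with error $\varepsilon/\mathrm{polylog}(N)$, so that these errors sum to at most $\varepsilon/4$. By Theorem 2.4, the total time is $nN^{0.89+O(\gamma)}\,\mathrm{polylog}(N)$, where the constant in $O(\gamma)$ depends only on $\Delta$. For small enough $\gamma$, this is $O(nN^{0.9})$. ∎

## References

- [AFFGW25] K. Anand, W. Feng, G. Freifeld, H. Guo, J. Wang. Approximate counting for spin systems in sub-quadratic time. *TheoretiCS*, 2025.
- [AYZ97] N. Alon, R. Yuster, U. Zwick. Finding and counting given length cycles. *Algorithmica*, 1997.
- [CCLZ26] X. Chen, Z. Chen, K. Liu, X. Zhang. Subquadratic counting via perfect marginal sampling. arXiv:2604.02235.
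- [CW90] D. Coppersmith, S. Winograd. Matrix multiplication via arithmetic progressions. *J. Symbolic Comput.*, 1990.
- [GGS17] A. Galanis, L. A. Goldberg, D. Štefankovič. Inapproximability of the independent set polynomial below the Shearer threshold. *ICALP*, 2017.
- [Gil08] M. B. Giles. Multilevel Monte Carlo path simulation. *Oper. Res.*, 2008.
- [HNT16] A.-L. Haji-Ali, F. Nobile, R. Tempone. Multi-index Monte Carlo: when sparsity meets sampling. *Numer. Math.*, 2016.
- [HSV18] N. Harvey, P. Srivastava, J. Vondrák. Computing the independence polynomial: from the tree threshold down to the roots. *SODA*, 2018.
- [JVV86] M. Jerrum, L. Valiant, V. Vazirani. Random generation of combinatorial structures from a uniform distribution. *Theoret. Comput. Sci.*, 1986.
- [KCJ22] J. Kuntz, F. Crucinio, A. Johansen. Product-form estimators: exploiting independence to scale up Monte Carlo. *Stat. Comput.*, 2022.
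- [MY26] T. Miao, Y. Yin. Sampling matchings in near-linear time. arXiv:2609.21936.
- [NP85] J. Nešetřil, S. Poljak. On the complexity of the subgraph problem. *Comment. Math. Univ. Carolin.*, 1985.
- [PR17] V. Patel, G. Regts. Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials. *SIAM J. Comput.*, 2017.
- [RG15] C.-H. Rhee, P. Glynn. Unbiased estimation with square root convergence for SDE models. *Oper. Res.*, 2015.
- [She85] J. B. Shearer. On a problem of Spencer. *Combinatorica*, 1985.
- [Smo63] S. A. Smolyak. Quadrature and interpolation formulas for tensor products of certain classes of functions. *Soviet Math. Dokl.*, 1963.
- [SS05] A. Scott, A. Sokal. The repulsive lattice gas, the independent-set polynomial, and the Lovász local lemma. *J. Stat. Phys.*, 2005.
- [SS14] A. Sly, N. Sun. Counting in two-spin models on $d$-regular graphs. *Ann. Probab.*, 2014.
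- [SSSY17] A. Sinclair, P. Srivastava, D. Štefankovič, Y. Yin. Spatial mixing and the connective constant: optimal bounds. *Probab. Theory Related Fields*, 2017.
- [SVV09] D. Štefankovič, S. Vempala, E. Vigoda. Adaptive simulated annealing: a near-optimal connection between sampling and counting. *J. ACM*, 2009.
- [Tre13] L. N. Trefethen. *Approximation Theory and Approximation Practice.* SIAM, 2013.
- [Wei06] D. Weitz. Counting independent sets up to the tree threshold. *STOC*, 2006.
- [Wil05] R. Williams. A new algorithm for optimal 2-constraint satisfaction and its implications. *Theoret. Comput. Sci.*, 2005.
- [WZ21] D. P. Woodruff, S. Zhou. Tight bounds for adversarially robust streams and sliding windows via difference estimators. *FOCS*, 2021. arXiv:2011.07471.
- [YZ26] Y. Yin, X. Zhang. Deterministic approximate counting beyond bounded degree. arXiv:2611.41741.
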